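# Subgraphs Satisfying MSO Properties on Digraphs of Bounded Directed Treewidth: Beyond Unions of Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce the *dicut profile* of a digraph $H$. Its value $\pi_H(s)$ is the size of a largest matching in a directed cut of $H$ after at most $s$ vertices are deleted. We prove that in an $n$-vertex digraph of directed treewidth $w$ one can count the subgraphs $H$ that satisfy a counting monadic second order sentence $\varphi$ and have $\pi_H(4w+5)\le b$, in time $f(\varphi,w,b)\cdot n^{O(w+b)}$. The previous metatheorems of this kind apply only to unions of $k$ directed paths. Ours also covers cycle covers, regular subgraphs, stars, symmetric subgraphs and their combinations. For $k$ paths with at most $\rho$ through each vertex, it lowers the exponent from $O(k(w+1))$ to $O(k+\rho w)$, which for $\rho\ge2$ is optimal under the Exponential Time Hypothesis. Conversely, we show that a bounded profile is necessary for such a metatheorem, unless $\mathrm{FPT}=\#\mathrm W[1]$, whenever the class of subgraphs has bounded treewidth, has bounded cycle rank, or is closed under subdivision.

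## 1 Introduction

Courcelle's theorem [3] and its counting version [1] make all problems expressible in monadic second order logic tractable on graphs of bounded **undirected** treewidth. No such statement can be expected for the usual **directed** width measures, since 3-colourability is NP-complete on acyclic digraphs.

De Oliveira Oliveira [7] obtained a partial analogue by restricting the subgraphs being counted. A vertex ordering is *$z$-topological* if every directed path crosses each of its cuts at most $z$ times. Given such an ordering, he counts the subgraphs that satisfy an $\mathrm{MSO}_2$ sentence $\varphi$ and are the union of $k$ directed paths, in time $f(\varphi,k,z)\cdot n^{O(kz)}$. He later extended this to digraphs of directed treewidth $w$, with exponent $O(k(w+1))$ [8].

In this work we replace "union of $k$ paths" by a much weaker condition. We first fix some terms. Digraphs have no loops or parallel edges, but may have opposite edges. Paths and cycles are directed and simple. Unqualified, *treewidth* and *connected* refer to the underlying undirected graph.

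A *directed separation* of $H$ is a partition $(A,S,B)$ of $V(H)$, with empty parts allowed, such that no edge goes from $B$ to $A$. The *dicut profile* of $H$ is
$$\pi_H(s)=\max\{|M| : (A,S,B)\text{ a directed separation of }H,\ |S|\le s,\ M\text{ a matching of edges from }A\text{ to }B\}.$$

We write $\mathrm{CMSO}_2$ for monadic second order logic with vertex sets, edge sets and modular counting. Let $\Sigma$ be the finite set of labels used by a sentence. A *labelled subgraph* of $G=(V,E)$ is a subgraph $H$ with a map $\lambda:V(H)\cup E(H)\to\Sigma$. A *weighting* is a map $\omega:(V\cup E)\times\Sigma\to R$ into a commutative semiring, and the weight of $H$ is $\prod_x\omega(x,\lambda(x))$. Semiring operations count as single steps.

**Theorem 1.1 (Main Theorem).** *There is a computable function $f$ with the following property. Given a $\mathrm{CMSO}_2$ sentence $\varphi$, integers $w,b\ge0$, and a weighted $n$-vertex digraph $G$ of directed treewidth at most $w$, one can compute in time $f(\varphi,w,b)\cdot n^{O(w+b)}$ the total weight of the labelled subgraphs $H$ of $G$ such that*

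1. *$H\models\varphi$, and*
2. *$\pi_H(4w+5)\le b$.*

No ordering or decomposition is part of the input.

Call a class $\mathcal H$ of digraphs *tame* if, for all $w$ and $s$, the value $\pi_H(s)$ is bounded over the members of $\mathcal H$ of directed treewidth at most $w$. By Theorem 1.1, any tame $\mathrm{CMSO}_2$-definable class can take the place of the unions of $k$ paths. For three broad kinds of classes, nothing else can.

**Theorem 1.2.** *There is a first order sentence $\psi$ with the following property. Let $\mathcal H$ be a decidable class of digraphs that is not tame, and suppose that*

- *(a) $\mathcal H$ has bounded treewidth, or*
- *(b) $\mathcal H$ has bounded cycle rank (for instance, its members are acyclic), or*
- *(c) $\mathcal H$ is closed under subdividing edges.*

*Then for some $w'$ the following problem is $\#\mathrm W[1]$-hard under Turing reductions, with parameter $l$. Given $l$ and a digraph of directed treewidth at most $w'$ with weights in $\{0,1\}$, count the labelled subgraphs of weight $1$ that have $l$ vertices, belong to $\mathcal H$ and satisfy $\psi$.*

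## 2 Applications

The choice of semiring determines what is computed.

- Weights in $\{0,1\}\subseteq\mathbb N$ count subgraphs and encode labels given on $G$.
- Polynomials record the number of vertices, or the number of elements with each label.
- The semiring $\mathbb N[\Omega]$ records weights in a commutative semigroup $\Omega$ of polynomial size (with an identity adjoined), as in [7,8].
- Pairs (maximum, number of solutions attaining it) handle integer weights written in binary.

A *star* is a digraph whose edges all share a vertex. A digraph is *symmetric* if it contains the reverse of each of its edges. A family of paths and cycles has *congestion* $\rho$ if each vertex lies on at most $\rho$ of its members.

**Corollary 2.1.** *Let $\rho\ge1$. On digraphs of directed treewidth at most $w$, one can compute in time $f(\varphi,w,k,\rho)\cdot n^{O(k+\rho(w+1))}$ the total weight of the labelled subgraphs that satisfy $\varphi$ and are the union of*

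- *at most $k$ paths and **any number** of cycles, of joint congestion $\rho$,*
- *at most $k$ stars, and*
- *a symmetric digraph.*

*Proof.* Let $(A,S,B)$ be a directed separation of such a subgraph $H$, with $|S|\le s$. The symmetric part has no edge from $A$ to $B$, and neither has a cycle that avoids $S$. Deleting $S$ breaks the paths and the other cycles into at most $k+\rho s$ paths, each with at most one edge from $A$ to $B$. A star contributes at most one edge to a matching. Hence $\pi_H(s)\le 2k+\rho s$.

Being such a union is $\mathrm{MSO}_2$-definable, because the cycles can be described by an integral circulation with values at most $\rho$. Add this condition to $\varphi$ and apply Theorem 1.1. □

We list some special cases.

1. Unions of $k$ paths have congestion $k$, which gives the theorem of [8]. For $k$ disjoint paths, or any fixed congestion, the exponent drops from $O(k(w+1))$ to $O(k+w)$, for every $\varphi$.
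2. A digraph with all in-degrees and out-degrees equal to $r$ is a union of cycles of congestion $r$. So for fixed $r$ we can count the spanning $r$-regular subgraphs that are planar, or 3-colourable, or strongly connected, with exponent $O(r(w+1))$. Regular subgraphs need not be unions of boundedly many paths.
3. We can count the cycle covers in which every cycle has odd length. We can also compute the maximum number of disjoint cycles whose lengths have a given residue modulo a fixed integer.
4. We can decide whether $G$ contains a union of $k$ stars and paths of prescribed sizes that satisfies any given $\mathrm{CMSO}_2$ condition. Use labels to record membership in each star and path, and one variable for each size.

On the other side, matchings, antidirected paths, out-trees, Eulerian digraphs and strongly connected digraphs all form classes that fall under Theorem 1.2.

## 3 Overview of the Proof of Theorem 1.1

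The slices of [7,8] record every edge of $H$ that crosses a cut of the decomposition. In our setting there may be arbitrarily many such edges, so we record a vertex cover of them instead.

In Section 5 we build from $G$ alone a binary tree of cuts, in each of which every subgraph of small profile has a small vertex cover. A subgraph may have many such covers, and it must be counted once. In Section 6 we therefore select canonical covers, which fit together into a unique *presentation* of $H$.

In Section 7 we show that a finite tree automaton can check both that a presentation is canonical and that it describes a model of $\varphi$. Dynamic programming then sums over all accepted presentations (Theorem 7.2). The lower bounds and the proof of Proposition 5.3 are in the appendix.

## 4 Comparison With Existing Work

The strongest previous metatheorem of this kind that we know of is [8]. Outside unions of paths, the results we know concern particular problems.

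- Lopes and Sau [16] ask which subdigraphs other than paths can be found efficiently in digraphs of bounded directed treewidth. They give an XP algorithm for stars joined by paths, with no logical condition. They also prove several hardness results, including that their notion of bounded *breakability* is not sufficient for tractability. Corollary 2.1 contains their algorithmic result, and Theorems 1.1 and 1.2 address the counting form of their question.
- Giannopoulou, Kreutzer and Wiederrecht [10] count perfect matchings in graphs of bounded perfect matching width. This gives the count of all cycle covers in digraphs of bounded directed treewidth.
- The plain disjoint paths problem was solved on these digraphs by Johnson, Robertson, Seymour and Thomas [14].

Theorem 1.2 is a directed counterpart of the result of Curticapean and Marx [5] that the matching number governs subgraph counting in arbitrary undirected graphs.

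Several of our tools are borrowed. The recursion in Lemma 5.1 is the usual one for approximating directed treewidth [2,14,18], and its output is close to the olive-tree decompositions of [8]. Measuring cuts by matchings is due to Vatshelle [20]. Canonical covers and their monotonicity are due to Jeong, Sæther and Telle [13], who use them to decompose one given graph. We use them to encode all subgraphs of small width without repetition. Combining an automaton for $\varphi$ with an enumeration of subgraphs is the scheme of [7,8]. Obtaining equalities from disequalities in Appendix B follows the idea of [4].

It is observed in [7,8] that neither $k$ nor the width can be removed from the exponent. We determine how the two interact, using a form of Marx's grid tiling [17].

**Theorem 4.1.** *Assume the Exponential Time Hypothesis (ETH). There is $\varepsilon>0$ such that, whenever $k\ge\rho\ge2$ and $k+\rho w$ is large enough, there is a first order sentence $\varphi$ with the following properties.*

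1. *Every model of $\varphi$ is a union of at most $k$ paths of congestion $\rho$.*
2. *No algorithm decides in time $O(n^{\varepsilon(k+\rho w)})$ whether a digraph of directed treewidth at most $w$, with weights in $\{0,1\}$, has a labelled subgraph of weight $1$ satisfying $\varphi$. This holds even if a $(2w+1)$-topological ordering is given.*

So the exponent in Corollary 2.1 is optimal up to a constant factor for $k\ge\rho\ge2$. The case $\rho=k$ shows that the exponents of [7] and [8] cannot be improved for unrestricted unions of paths.

## 5 Directed Treewidth, Layouts and the Zig-Zag Number

A *haven of order $h$* in $G$ assigns to every set $S$ of fewer than $h$ vertices a strong component $\beta(S)$ of $G-S$, so that $S\subseteq S'$ implies $\beta(S')\subseteq\beta(S)$. We use the following standard facts about directed treewidth [11,14].

- **(F1)** If $G$ has a haven of order $h$, then $\operatorname{dtw}(G)\ge h-1$. If it has none, then $\operatorname{dtw}(G)\le3h-2$.
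- **(F2)** Directed treewidth does not increase under taking subgraphs. It is at most the treewidth and at most the cycle rank.

A *layout* of $G=(V,E)$ is a rooted binary tree whose leaves are the vertices of $G$. We assume $n\ge2$, and write $X_t$ for the set of leaves below a node $t$. The *width* of a subgraph $H$ in the layout is the largest size, over all $t$, of a matching of edges of $H$ with exactly one end in $X_t$.

A set $Z$ *guards* a set $X$ if every directed walk in $G-Z$ with both ends in $X$ lies in $X$.

**Lemma 5.1.** *If $\operatorname{dtw}(G)\le w$, one can compute in time $2^{O(w)}n^{O(1)}$ a layout in which every $X_t$ has a guard of size at most $4w+5$.*

*Proof.* Let $|Z|\le4w+5$. We first find a directed separation $(A,S,B)$ of $G$ with
$$|S|\le w+1,\qquad |Z\cap A|\le 3w+3,\qquad |Z\cap B|\le3w+3.$$

There is a set $S$ of at most $w+1$ vertices such that no strong component of $G-S$ contains more than half of $Z$. Otherwise the majority components would form a haven of order $w+2$, contrary to (F1). So each component contains at most $2w+2$ vertices of $Z$. Order the components topologically. Let $A$ be the longest initial segment with at most $3w+3$ vertices of $Z$, and let $B$ be the rest. If $B\ne\emptyset$, then $|Z\cap A|\ge w+2$, so $|Z\cap B|\le3w+3$.

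To compute such a separation, try all $3^{|Z|}$ ways of distributing $Z$ among $A,S,B$, and solve a minimum vertex cut problem for each.

Now suppose that $Z$ guards $X$ and $|X|\ge2$. A walk that avoids $S$ and has both ends in $A$ stays in $A$, and the same holds for $B$. Hence $(Z\cap A)\cup S$ guards $X\cap A$, and $(Z\cap B)\cup S$ guards $X\setminus A$. Both guards have size at most $4w+4$.

If $X\cap A$ and $X\setminus A$ are nonempty, they become the children of $X$. Otherwise $X$ itself has a guard $Z'$ of size at most $4w+4$. We then pick $v\in X$ and take as children $\{v\}$, guarded by $\{v\}$, and $X\setminus\{v\}$, guarded by $Z'\cup\{v\}$. Starting from $X=V$ and $Z=\emptyset$, we finish after $n-1$ splits. □

**Lemma 5.2.** *If every $X_t$ has a guard of size at most $s$, then every subgraph $H$ has width at most $s+2\pi_H(s)$.*

*Proof.* Let $Z$ guard $X=X_t$. Let $L$ be the set of vertices outside $X\cup Z$ that can reach $X$ in $G-Z$. Put $X'=X\setminus Z$ and $L'=V\setminus(L\cup X\cup Z)$.

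No edge goes from $X'$ to $L$, because $Z$ is a guard. No edge goes from $L'$ to $L\cup X'$, by the definition of $L$. So $(L,Z,X'\cup L')$ and $(L\cup X',Z,L')$ are directed separations of $G$, and they restrict to directed separations of $H$.

An edge with exactly one end in $X$ either meets $Z$, or goes from $L$ to $X'$, or goes from $X'$ to $L'$. A matching in $H$ has at most $s$, $\pi_H(s)$ and $\pi_H(s)$ edges of these three kinds. □

The *zig-zag number* of $G$ is the least $z$ for which $G$ has a $z$-topological ordering. Deciding whether it is at most $2$ is NP-hard [9]. The next consequence of the Directed Grid Theorem [15] shows that Theorem 1.1 applies to all the digraphs considered in [7], even when no ordering is known.

**Proposition 5.3.** *The directed treewidth of a digraph is bounded by a function of its zig-zag number.*

## 6 Canonical Presentations

Fix a subgraph $H$ of $G=(V,E)$. A *cover* of $X\subseteq V$ is a set of vertices meeting all edges of $H$ with exactly one end in $X$. By König's theorem, the minimum size of a cover equals the maximum size of a matching of such edges.

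An *$X$-pair* is a pair $(I,O)$ with $I\subseteq X$ and $O\subseteq V\setminus X$ such that no edge of $H$ joins $I$ and $O$ in either direction. The map $(I,O)\mapsto V\setminus(I\cup O)$ is a bijection from $X$-pairs to covers of $X$. A pair is *optimal* if $|I|+|O|$ is maximum. It is *canonical* if, subject to this, $|I|$ is minimum. Thus a *canonical cover* is a minimum cover with as many vertices in $X$ as possible.

**Lemma 6.1 (cf. [13]).** *Let $X\subseteq X'$, let $(I,O)$ be a canonical $X$-pair, and let $(I',O')$ be an optimal $X'$-pair. Then $I\subseteq I'$ and $O'\subseteq O$. In particular, the canonical cover of $X$ is unique.*

*Proof.* The pair $(I\cap I',O\cup O')$ is an $X$-pair, and $(I\cup I',O\cap O')$ is an $X'$-pair. Their sizes add up to $|I|+|O|+|I'|+|O'|$, so both are optimal. Minimality of $|I|$ gives $I\cap I'=I$, and then optimality of $(I,O)$ gives $O\cup O'=O$. Uniqueness is the case $X=X'$. □

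**Definition 6.2.** Fix a layout and an integer $c$. A *presentation* consists of the following data.

1. For each node $t$, a set $C_t\subseteq V$ of size at most $c$. We require $C_t=\emptyset$ at the root and $C_v\subseteq\{v\}$ at each leaf $v$. Whenever $p$ has children $t,t'$, in either order, we require
$$C_p\cap X_t\subseteq C_t,\qquad C_t\setminus X_p\subseteq C_p,\qquad C_t\cap X_{t'}\subseteq C_{t'}.\tag{1}$$
The *bag* of $p$ is $W_p=C_p\cup C_t\cup C_{t'}$.
2. For each leaf $v$, either a label or the mark *absent*. The mark is allowed only if $C_v=\emptyset$.
3. For each inner node $p$, a set $E_p$ of edges of $G$, each with a label. Every edge of $E_p$ has both ends in $W_p$, but not both in $C_p$.

Think of $C_t$ as placed on the tree edge between $t$ and its parent. Condition (1) says that if $v$ is placed on a tree edge, then it is also placed on the next tree edge towards the leaf $v$. Therefore:

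> $(*)$ The tree edges on which $v$ is placed, if there are any, form a subtree containing the leaf $v$.

In particular, no vertex in a bag is absent. Moreover, the nodes whose bags contain two given vertices $u,v$ form a subtree, if there are any. Its top node is the only node $p$ with $\{u,v\}\subseteq W_p$ and $\{u,v\}\not\subseteq C_p$.

So the sets $E_p$ are disjoint. Together with the leaves that are not absent, they form a labelled subgraph $H$, which we say is *presented*. The presentation is *canonical* if each $C_t$ is the canonical cover of $X_t$ with respect to $H$.

**Lemma 6.3.** *A labelled subgraph has exactly one canonical presentation if its width is at most $c$, and none otherwise.*

*Proof.* If $H$ has a canonical presentation, its width is at most $c$, since the sets $C_t$ are covers.

Conversely, let $H$ have width at most $c$. The sets $C_t$ are forced, and have size at most $c$. Let $(I_t,O_t)$ be the corresponding pairs. At the root the cover is empty. At a leaf $v$ it is $\{v\}$ if $v$ meets an edge of $H$, and empty otherwise.

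Lemma 6.1 for $X_t\subseteq X_p$ gives $I_t\subseteq I_p$ and $O_p\subseteq O_t$. These are the first two inclusions in (1). Next, $(O_{t'},I_{t'})$ is an optimal pair for $V\setminus X_{t'}\supseteq X_t$. So Lemma 6.1 gives $I_{t'}\subseteq O_t$, which is the third inclusion.

The data at the leaves are forced by $H$. Finally, let $uv$ be an edge of $H$. Every set placed on the tree path from $u$ to $v$ contains $u$ or $v$. The first of them is $\{u\}$ and the last is $\{v\}$. Hence some bag on this path contains both vertices, and there is exactly one node $p$ at which $uv$ may be put into $E_p$. □

## 7 Counting Subgraphs Satisfying a Given MSO Property

Fix a linear order on $V$. The *shape* of an inner node $p$ with children $t,t'$ is obtained from $C_p,C_t,C_{t'}$ and the labelled set $E_p$ by replacing each vertex with its rank in $W_p$. The shape of a leaf $v$ records its label or mark, and whether $C_v=\{v\}$. Shapes form a finite alphabet that depends only on $c$ and $\Sigma$. The *shape tree* of a presentation is the layout, with children ordered, decorated by these shapes.

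**Lemma 7.1.** *From $\varphi$ and $c$ one can compute a deterministic bottom-up tree automaton that accepts the shape tree of a presentation if and only if the presentation is canonical and presents a model of $\varphi$.*

*Proof.* A *slot* is a pair $(p,i)$ standing for the $i$-th vertex of $W_p$, where at a leaf we put $W_v=C_v$. Link a slot of $t$ to a slot of its parent if both stand for elements of $C_t$ and have the same rank within $C_t$. Links can be read from the two shapes.

By $(*)$, a slot stands for $v$ if and only if a chain of links joins it to the slot of the leaf $v$. This relation is MSO-definable in the shape tree.

Represent the vertices of the presented subgraph $H$ by their leaves, and its edges by triples $(p,i,j)$ with $i,j\le3c$. A set of edges is then represented by $9c^2$ sets of nodes. Incidence, labels, and membership in $X_t$ and $C_t$ are all MSO-definable. So $\varphi$ translates into a CMSO sentence about the shape tree.

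Canonicity is definable as well. It says that each $C_t$ is a cover of $X_t$, and that no set of at most $c$ vertices of $H$ is a smaller cover, or an equally small cover with more vertices in $X_t$.

MSO sentences on ordered binary trees translate effectively into deterministic bottom-up automata [19]. The same holds with modular counting, which such automata perform directly. □

**Theorem 7.2.** *Given **any** weighted digraph $G$ and a layout of $G$, one can compute in time $f(\varphi,c)\cdot n^{3c+O(1)}$ the total weight of the labelled subgraphs of width at most $c$ that satisfy $\varphi$.*

*Proof.* Let $\mathcal A$ be the automaton of Lemma 7.1. Take a node $t$, a set $C$ of at most $c$ vertices, and a state $q$. Consider all ways of choosing the data of Definition 6.2 on the subtree rooted at $t$ so that $C_t=C$ and $\mathcal A$ reaches $q$ at $t$. Let $T[t,C,q]$ be their total weight, where the weight of a choice is the product of the weights of its labelled leaves and edges.

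At a leaf these values are immediate. At a node $p$ with children $t,t'$, run through all triples $(C_p,C_t,C_{t'})$ satisfying (1), all labelled sets $E_p$, and all states $q,q'$. These data determine the shape of $p$, and hence the next state $q''$. Add
$$T[t,C_t,q]\cdot T[t',C_{t'},q']\cdot\prod_{e\in E_p}\omega(e,\lambda(e))$$
to $T[p,C_p,q'']$. Every constraint of Definition 6.2 involves only one node and its children, and $\mathcal A$ is deterministic. So each choice contributes exactly once.

Each node takes $f(\varphi,c)\cdot n^{3c+O(1)}$ steps. By Lemmas 6.3 and 7.1, the answer is the sum of $T[\mathrm{root},\emptyset,q]$ over the accepting states $q$. □

Theorem 7.2 contains the main theorem of [7] with its original running time. Given a $z$-topological ordering, take the layout whose inner nodes correspond to its prefixes. A union of $k$ paths has width at most $kz$ in this layout.

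**Proof of Theorem 1.1.** Put $s=4w+5$ and compute the layout of Lemma 5.1. The condition $\pi_H(s)\le b$ is expressed by an $\mathrm{MSO}_2$ sentence $\vartheta$. By Lemma 5.2, every subgraph satisfying $\vartheta$ has width at most $c=s+2b$. Apply Theorem 7.2 to $\varphi\wedge\vartheta$ and $c$. □

## 8 Final Comments

The proof uses only one property of unions of paths: their directed cuts contain no large matching, even after a few vertices are deleted. That property suffices for a metatheorem, and the matching size together with the width gives the exponent.

Our converse is not complete. Theorem 1.2 leaves open the classes that are not tame, have unbounded treewidth and unbounded cycle rank, and are not closed under subdivision. We expect them to be hard as well, but we have not proved it. Theorem 1.2 also concerns only counting, and the boundary for decision problems may be different.

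## Appendix A. Proof of Proposition 5.3

The *cylindrical grid* of order $m$ has $m$ rows and $2m$ columns. Each row is a cycle through the columns in cyclic order. Odd columns are paths from the first row to the last, and even columns run the other way. By [15], there is a function $g$ such that every digraph of directed treewidth at least $g(m)$ has this grid as a *butterfly minor*. This means that the grid arises from a subgraph by repeatedly contracting an edge $uv$ that is the only edge leaving $u$ or the only edge entering $v$.

Take $m=2r$. We describe two paths in the grid.

- The first runs along row $i$ from column $2(r-i)+3$ around to column $2(r-i)+1$, and then steps to row $i+1$. It does this for $i=1,\dots,r$.
- The second snakes through columns $2r+1,\dots,3r$ between rows $1$ and $r$.

Their union contains the $r\times r$ grid, so it has treewidth at least $r$.

Now undo one contraction, say of the only edge $uv$ leaving $u$; the other case is symmetric. A path through the contracted vertex lifts to a path that contains $v$, and that contains $u$ only together with $uv$. The union of the lifted paths has the previous union as a minor.

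So if $\operatorname{dtw}(G)\ge g(2r)$, then $G$ contains two paths whose union has treewidth at least $r$. In a $z$-topological ordering this union has cutwidth at most $2z$. Treewidth is at most cutwidth, so $r\le2z$. Hence $\operatorname{dtw}(G)<g(4z+2)$. □

## Appendix B. Proof of Theorem 1.2

Let $K$ be a graph, and let $\Gamma$ be a graph whose vertices are partitioned into classes $\Gamma_x$, $x\in V(K)$. A *$K$-copy* is a choice of one vertex in each class such that the choices for adjacent vertices of $K$ are adjacent in $\Gamma$. We reduce from the following result.

**Theorem B.1 ([5,6]).** *If $K$ ranges over a recursively enumerable class of unbounded treewidth, then counting $K$-copies is $\#\mathrm W[1]$-hard with parameter $|V(K)|$.*

We also need a consequence of (F1).

- **(F3)** If all strong components of $G-S$ have directed treewidth at most $d$, then $\operatorname{dtw}(G)\le3(d+|S|+2)-2$.

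Indeed, a haven $\beta$ of order $d+|S|+2$ in $G$ would give a haven $Z\mapsto\beta(S\cup Z)$ of order $d+2$ in the component $\beta(S)$.

### B.1 Counting sections

Let $H\in\mathcal H$, and let $G^0$ be a digraph with a homomorphism to $H$. We say that a vertex or edge of $G^0$ lies *over* its image. A *section* is a choice of one vertex over each vertex of $H$ that carries an edge over each edge of $H$.

Give every vertex of $G^0$ a *role* in $\{1,2,3\}$. Let $G$ be obtained from $G^0$ by identifying the vertices within some disjoint groups and merging parallel edges. Each group must consist of pairwise nonadjacent vertices with distinct roles, none of them over an isolated vertex of $H$. A section is *proper* if it contains at most one vertex of each group.

Let $\Sigma=\{1,2,3\}^2$. For each edge $uv$ of $G^0$, give weight $1$ to its image in $G$ with the label $(\mathrm{role}(u),\mathrm{role}(v))$. Distinct edges of $G^0$ give distinct labelled edges. Give each vertex weight $1$ with one fixed label, and let all other weights be $0$.

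The sentence $\psi$ says: *at every vertex, the labels of all incident edges assign the same role to that vertex.*

**Lemma B.2.** *The number of proper sections can be computed with $2^{|V(H)|+|E(H)|}$ calls to the problem of Theorem 1.2, all on the digraph $G$ and with $l=|V(H)|$.*

*Proof.* Let $\Lambda$ consist of the edges and the isolated vertices of $H$. For each subset of $\Lambda$, make one call in which everything over that subset has weight $0$. By inclusion–exclusion, we obtain the number of those counted subgraphs $H'$ that use something over every element of $\Lambda$.

By $\psi$, every non-isolated vertex of such an $H'$ has a single role, and hence a single preimage in $G^0$ that carries all its edges. These preimages include a vertex over every non-isolated vertex of $H$. In addition, $H'$ has a vertex over every isolated vertex of $H$. Since $H'$ has only $l$ vertices, it has exactly one over each vertex of $H$. So $H'$ is the image of a proper section.

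Conversely, each proper section gives a different labelled subgraph of weight $1$. This subgraph satisfies $\psi$, and it belongs to $\mathcal H$ because it is isomorphic to $H$. □

### B.2 The reduction from a matching

For $r\ge2$, let $K_r$ be the bipartite graph with vertices $x_1,\dots,x_q,y_1,\dots,y_q$, where $q=r^2$, and edges
$$x_iy_{i+d}\qquad(d\in\{0,1,r\},\ 1\le i\le q-d).$$
Contracting the edges $x_iy_i$ gives a graph containing the $r\times r$ grid. So these graphs have unbounded treewidth.

List the edges of $K_r$ in three *blocks*, one for each $d$, and within each block by increasing $i$. Each vertex meets at most one edge of each block. Write $x(e)$ and $y(e)$ for the ends of $e$.

Suppose that $H\in\mathcal H$ has edges $a_eb_e$ and pairwise disjoint connected sets $P_e\ni a_e$ and $Q_e\ni b_e$, for $e\in E(K_r)$. Suppose also that the $a_e$ are pairwise nonadjacent, and so are the $b_e$. Given $\Gamma$, build $G^0$ as follows.

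1. Replace $H[P_e]$ by disjoint copies indexed by $\Gamma_{x(e)}$, and $H[Q_e]$ by disjoint copies indexed by $\Gamma_{y(e)}$. Other vertices keep a single copy.
2. Join copy $\alpha$ of $a_e$ to copy $\beta$ of $b_e$ exactly when $\alpha\beta\in E(\Gamma)$.
3. Replace each other edge not inside one of the sets $P_e,Q_e$ by all edges from copies of its tail to copies of its head.
4. Give the copies of $a_e$ and $b_e$ the number of the block of $e$ as their role. All other vertices have role $1$.

Since $P_e$ and $Q_e$ are connected, a section amounts to choosing, independently for each $e$, an edge $\alpha_e\beta_e$ of $\Gamma$ between $\Gamma_{x(e)}$ and $\Gamma_{y(e)}$. Such a choice is a $K_r$-copy exactly when, at each vertex $z$ of $K_r$, the values chosen for $z$ by its incident edges agree.

Number the edges at $z$, and let $D_J$ indicate that the values chosen by the edges in $J$ are pairwise distinct. For $z$ of degree one, two or three, the indicator of agreement is respectively
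$$1,\qquad 1-D_{12},\qquad 1-\tfrac12(D_{12}+D_{13}+D_{23})+\tfrac12D_{123}.$$
Multiply these expressions over all $z$ and expand. The number of $K_r$-copies becomes a linear combination of at most $5^{2q}$ numbers. Each of them counts the sections satisfying $D_{J_z}$ for all $z$, for some choice of sets $J_z$, possibly empty.

To compute such a number, identify, for each $x_i$ and each $\alpha\in\Gamma_{x_i}$, the copies with index $\alpha$ of the vertices $a_e$, $e\in J_{x_i}$. Do the same for the $y_i$ and the $b_e$. The required sections are exactly the proper ones, so Lemma B.2 applies.

It remains to choose $H$, computably from $r$, so that every resulting digraph $G$ has directed treewidth bounded independently of $r$ and $\Gamma$. Since $\mathcal H$ is not tame, we can fix $w$ and $s$ such that $\pi_H(s)$ is unbounded over its members of directed treewidth at most $w$.

### B.3 Case (c): classes closed under subdivision

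Find $H_0\in\mathcal H$ with $\operatorname{dtw}(H_0)\le w$, a directed separation $(A,S,B)$ with $|S|\le s$, and a matching of $|E(K_r)|$ edges from $A$ to $B$. Subdivide each matching edge twice to get $H\in\mathcal H$. Let $a_eb_e$ be the middle edges, and put $P_e=\{a_e\}$ and $Q_e=\{b_e\}$.

In $G-S$, consider the following four sets in order: $A$, the copies of the $a_e$, the copies of the $b_e$, and $B$. No edge goes backwards, and the two middle sets are independent. So every strong component of $G-S$ is a single vertex or a subgraph of $H_0$. By (F2) and (F3), $\operatorname{dtw}(G)$ is bounded in terms of $w$ and $s$.

### B.4 Case (a): classes of bounded treewidth

A sequence $v_1,\dots,v_m$ of vertices of a graph is *$h$-strung* if the graph has a path decomposition $U_1,\dots,U_m$, with bags of any size, such that consecutive bags share at most $h$ vertices and each $v_j$ lies in $U_j$ only. The reverse of an $h$-strung sequence is $h$-strung. So is every subsequence, as one sees by merging bags.

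**Lemma B.3.** *For all $\tau$ and $m$, every sufficiently large set of marked vertices in a graph $F$ of treewidth at most $\tau$ contains a $(\tau+1)$-strung sequence of length $m$.*

*Proof.* Take a rooted tree decomposition of width at most $\tau$ in which nodes have at most two children. For a node $x$, let $I(x)$ be the set of vertices that occur only in the subtree rooted at $x$. The bag of $x$ contains the set $N(I(x))$ of outside neighbours of $I(x)$. It also contains every vertex of $I(x)$ that lies in $I(x')$ for no child $x'$.

Walk down from the root, always to a child whose set has the most marked vertices. In one step their number goes from $M$ to at least $(M-\tau-1)/2$, and at a leaf it is at most $\tau+1$. So it takes arbitrarily many values if the marked set is large enough. We thus obtain sets
$$V(F)=I_0\supseteq I_1\supseteq\dots\supseteq I_m=\emptyset$$
such that $|N(I_j)|\le\tau+1$ and each $I_{j-1}\setminus I_j$ contains at least $\tau+2$ marked vertices.

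Choose a marked vertex $v_j\in I_{j-1}\setminus(I_j\cup N(I_j))$, and put $U_j=(I_{j-1}\setminus I_j)\cup N(I_{j-1})$. A vertex of $I_{j-1}\setminus I_j$ lies in $U_j$, and for $i\ge j$ it lies in $U_{i+1}$ exactly when it has a neighbour in $I_i$. So the $U_j$ form a path decomposition. Moreover $U_j\cap U_{j+1}\subseteq N(I_j)$, and $v_j$ lies in $U_j$ only. □

Let $\mathcal H$ have treewidth at most $\tau$, and put $h=\tau+1$. Take $H\in\mathcal H$ with a directed separation $(A,S,B)$, $|S|\le s$, and a sufficiently large matching from $A$ to $B$. Apply Lemma B.3 to the tails in $H[A]$, and then to the heads of the surviving edges in $H[B]$. Then apply the Erdős–Szekeres theorem to the two orders, reversing one if necessary.

This gives matching edges $a_eb_e$, $e\in E(K_r)$, such that both $(a_e)$ in $H[A]$ and $(b_e)$ in $H[B]$ are $h$-strung in the order in which $E(K_r)$ is listed. Such an $H$ can be found by enumerating $\mathcal H$.

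Let $(U_e)$ be the path decomposition of $H[A]$, and call the intersections of consecutive bags *adhesion sets*. Let $P_e$ be the component containing $a_e$ of the subgraph induced by the vertices lying in $U_e$ only. Define $Q_e$ in the same way in $H[B]$. These sets meet the requirements of B.2.

We bound the treewidth of the part $G_A$ of $G$ that lies over $A$. Let $Y$ be the union of the two adhesion sets between consecutive blocks. It has at most $2h$ vertices, and deleting it separates the three blocks from one another. Let $U'_i$ be the set of vertices of $G_A-Y$ over the at most three bags $U_e$ with $x(e)=x_i$.

Within each block, $x(e)$ runs through consecutive indices. Also, every identification takes place inside one $U'_i$. Hence $(U'_i)$ is a path decomposition of $G_A-Y$.

Adhesion vertices are not copied, so each $U'_i$ contains at most $6h$ of them, and they include all vertices it shares with other bags. After their deletion, every component of $G[U'_i]$ consists of at most three copies of subgraphs of $H$ glued at one vertex. Such a component has treewidth at most $\tau$. Therefore $G_A$ has treewidth at most $\tau+8h$.

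The same argument, with $y(e)$ in place of $x(e)$, applies to the part $G_B$ over $B$. No edge goes from $G_B$ to $G_A$. By (F2) and (F3), $\operatorname{dtw}(G)$ is bounded in terms of $\tau$ and $s$.

### B.5 Case (b): classes of bounded cycle rank

The cycle rank of an acyclic digraph is $0$. For a strongly connected digraph with an edge, it is one more than the least cycle rank obtainable by deleting a vertex. In general it is the maximum over the strong components.

Let $\mathcal H$ have cycle rank at most $d$. By case (a) we may assume that its treewidth is unbounded. We apply Theorem B.1 to the underlying graphs $K$ of the members $H$ of $\mathcal H$.

The recursion that defines cycle rank gives a rooted forest on $V(H)$ of depth at most $d$. Count each vertex among its own ancestors and descendants. The forest has two properties:

- the descendants of each vertex induce a strongly connected subgraph;
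- every strongly connected subgraph has a *top* vertex, which is an ancestor of all its vertices.

The vertices of $G^0$ over $v$ are the pairs $(v,\sigma)$, where $\sigma$ assigns to each ancestor $x$ of $v$ an element of $\Gamma_x$. For each edge $uv$ of $H$, join $(u,\sigma)$ to $(v,\sigma')$ if $\sigma$ and $\sigma'$ agree on their common domain and $\sigma(u)\sigma'(v)\in E(\Gamma)$. The digraph $G^0$ has at most $|V(H)|\cdot|V(\Gamma)|^{d+1}$ vertices.

The descendants of $x$ form a connected set, so in a section they all assign the same value to $x$. Hence sections correspond bijectively to $K$-copies. Lemma B.2 counts them, with all roles equal to $1$ and no identifications.

Finally, let $D$ be a strongly connected subgraph of $G^0$, and let $x$ be the top vertex of its image in $H$. All vertices of $D$ agree on the ancestors of $x$, so exactly one of them lies over $x$. Deleting it leaves strong components whose top vertices are deeper. By induction $G^0$ has cycle rank at most $d$, and (F2) gives $\operatorname{dtw}(G^0)\le d$. This completes the proof of Theorem 1.2. □

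## Appendix C. Proof of Theorem 4.1

Under ETH there is $\delta>0$ such that 3-colourability of $N$-vertex graphs cannot be decided in time $O(2^{\delta N})$ [12]. Put
$$m=\lfloor\rho/2\rfloor(w+1)+\lfloor(k-\rho)/2\rfloor.$$
Then $m\ge(k+\rho w)/4$ whenever $k+\rho w\ge6$.

Start from the $m\times m$ grid with all edges directed rightwards or downwards, and add $w$ new vertices, called *hubs*. Form $\lfloor\rho/2\rfloor$ disjoint groups of $w+1$ rows. Join the rows of each group into one path, passing through a different hub between each row and the next. Do the same for the columns.

The resulting digraph $H$ is a union of at most $k$ paths of congestion $\rho$. Give its vertices distinct labels and its edges one common label. Let $\varphi$ describe this labelled digraph up to isomorphism.

Given an $N$-vertex graph, split its vertices into $m$ parts of size at most $\lceil N/m\rceil$. Build $G$ from $H$ as follows.

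1. Replace grid vertex $(i,j)$ by all pairs $(\alpha,\beta)$ of 3-colourings of parts $i$ and $j$ that together properly colour the union of these parts. For $i=j$ this requires $\alpha=\beta$.
2. Along a row edge, join the pairs with equal $\alpha$. Along a column edge, join the pairs with equal $\beta$.
3. Keep the hubs, and attach them to all replacements of their neighbours.

Give each vertex and edge weight $1$ exactly with the label it inherits from $H$. A subgraph of weight $1$ satisfying $\varphi$ chooses one colouring $\alpha_i$ for each row and one colouring $\beta_j$ for each column. The diagonal forces $\alpha_i=\beta_i$. So such a subgraph exists exactly when the input graph is 3-colourable.

Deleting the hubs makes $G$ acyclic, so $\operatorname{dtw}(G)\le w$ by (F2). Order the hubs first and the remaining vertices topologically. Every backward edge enters a hub, so a path has at most $w$ backward edges. The ordering is therefore $(2w+1)$-topological.

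For fixed $k,\rho,w$, the digraph $G$ has $n=O(9^{N/m})$ vertices and can be built in time $9^{2N/m}N^{O(1)}$. An algorithm running in time $O(n^{\varepsilon(k+\rho w)})$ would decide 3-colourability in time
$$\bigl(9^{4\varepsilon N}+9^{2N/m}\bigr)N^{O(1)}.$$
For small $\varepsilon$ and large $m$ this is $O(2^{\delta N})$, a contradiction. □
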